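# Optimal beam-splitter count and optical depth for universal transformations of photonic path and polarization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Any lossless transformation of $n$ paths and two polarizations can be assembled from wave plates and beam splitters. The best known designs use $n(n-1)$ beam splitters at optical depth $2n$. We present two exactly universal architectures that improve on them. The first uses copies of one fixed partially polarizing beam splitter. It needs only $(2/3+o(1))n^2$ of them, at depth $(4/3+o(1))n$, and we prove that no two-path couplers give smaller constants. With $m$ internal modes, the factor $2/3$ becomes $m/(2m-1)$. The second architecture is explicit for every $n$ and uses balanced beam splitters. It lowers the number of programmable wave-plate layers from $2n$ to $n+2$, while at least $n+1$ are necessary.

## I. Introduction

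Programmable unitary transformations of optical modes underlie photonic computation, simulation and metrology. They are built from small elements, whose number sets the size of a device and whose depth sets its loss. For path encoding, Reck *et al.* [1] gave a triangular mesh of Mach-Zehnder interferometers (MZIs), and Clements *et al.* [2] gave a rectangular mesh of half the depth. Bell and Walmsley [3] later removed the phase shifters between the MZIs.

Polarization offers further savings, because wave plates need no interferometric stability. Chen, Jia, Zhang and Yang [4] mapped the rectangular mesh onto $n$ paths and two polarizations in two ways. One uses $n(n-1)$ polarization-dependent MZIs, each containing two beam splitters. The other uses $2n$ wave-plate layers and $2n(2n-1)$ polarizing beam splitters.

Designs based on the cosine-sine (CS) decomposition need fewer beam splitters. Two suffice for two paths [5]. Dhand and Goyal [6] need $n(n-1)$ in general, and Kumar and Dhand [7] arrange the same number at depth $2n$. Recent quantum-walk and metasurface processors [8,9] follow the standard mesh paradigm. To our knowledge, the count $n(n-1)$ and the depth $2n$ have not been improved.

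In this work we lower both by a third, asymptotically, and show that this is the limit. Our first architecture uses a partially polarizing beam splitter, which has different fixed splitting ratios for the two polarizations and is available in bulk and on chip [10,11]. The wave plates behind such an element contribute six independent parameters, compared with four behind an ordinary or fully polarizing beam splitter. The difficulty is to use almost all of these parameters while still reaching every unitary exactly.

Our second architecture extends the phase-moving argument of Ref. [3] to noncommuting polarization operations. It nearly halves the number of wave-plate layers of Refs. [4,7].

## II. Cosine-sine decomposition

We consider $n\ge2$ paths with $m\geq 2$ internal modes each, and put $N=mn$. Polarization is the case $m=2$.

A *local operation* is a programmable element of $U(m)$ on one path. For $m=2$ it consists of three wave plates and a phase shifter [12]. A *coupler* is a fixed unitary on two paths. An *architecture* is a fixed feed-forward arrangement of couplers on the $n$ paths, with a local operation on every path segment. Fixed rerouting of whole paths is not counted, so any two paths may be coupled. The architecture is *universal* if every $U\in U(N)$ is its transfer matrix for some setting of the local operations.

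Let $K$ be the number of couplers. The *optical depth* $D$ is the largest number of couplers on a route from input to output. The couplers can be sorted into $D$ layers, each acting on disjoint pairs of paths, so

$$K\le nD/2. \tag{1}$$

The CS decomposition states that every two-path unitary equals, up to local operations before and after it,

$$C=\begin{pmatrix}\cos\Theta&-\sin\Theta\\ \sin\Theta&\cos\Theta\end{pmatrix},\qquad \Theta=\mathrm{diag}(\theta_1,\dots,\theta_m),\quad 0\le\theta_\mu\le\frac\pi2 . \tag{2}$$

With the balanced beam splitter $H=\frac1{\sqrt2}\begin{pmatrix}1&i\\i&1\end{pmatrix}\otimes I_m$, one has [6]

$$C=H\,(e^{-i\Theta}\oplus e^{i\Theta})\,H^\dagger . \tag{3}$$

We also use the rectangular decomposition of Ref. [7]. Every unitary on $k\ge2$ paths is a product of $k$ layers of two-path unitaries, acting alternately on the pairs $(1,2),(3,4),\dots$ and $(2,3),(4,5),\dots$.

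Some local operations pass through a coupler and are therefore redundant. Let $z$ be the real dimension of the space of anti-Hermitian $X=X_1\oplus X_2$ for which $CXC^\dagger$ is again block diagonal. We define the number of parameters gained per coupler as

$$d=2m^2-z .$$

The condition on $X$ reads

$$\cos\Theta\,X_1\sin\Theta=\sin\Theta\,X_2\cos\Theta . \tag{4}$$

Equal diagonal matrices always solve it, so $d\le 2m^2-m$.

Call $C$ *partial* if $0<\theta_\mu<\pi/2$ for all $\mu$. Then Eq. (4) and its adjoint give

$$(X_1)_{\mu\nu}=\frac{\tan\theta_\mu}{\tan\theta_\nu}(X_2)_{\mu\nu}=\frac{\tan\theta_\nu}{\tan\theta_\mu}(X_2)_{\mu\nu}.$$

Hence $X_1=X_2$, and this matrix commutes with $\Theta$. Distinct angles therefore give the maximum $d=2m^2-m$, and equal angles give $d=m^2$. For $m=2$ these values are 6 and 4. A fully polarizing beam splitter, with angles $0$ and $\pi/2$, also has $d=4$.

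We need some auxiliary circuits whose constants are unimportant. Throughout, constants in $O(\cdot)$ depend only on $C$.

**Lemma 1.** Copies of a partial coupler $C$ give architectures for the following tasks.

(a) All unitaries on $k$ paths, at depth $O(k)$.

(b) Any one prescribed permutation of the modes, at depth $O(1)$.

(c) All permutations of $qM$ modes, where $m$ divides $M$, at depth $O(M+q)$.

(d) All unitaries $V$ on $n$ paths with $\mathrm{rank}(V-I)\le km$, where $1\le k\le n$, at depth $O(k\log(2n/k))$.

*Proof.* (a) With $J=I\oplus(-I)$ we have $C^\dagger=JCJ$. For real diagonal $\Phi$, the circuit $C(e^{i\Phi}\oplus e^{-i\Phi})C^\dagger$ mixes the two modes with internal label $\mu$. Its off-diagonal entry has modulus $|\sin2\theta_\mu\sin\phi_\mu|$. Up to local phases, it thus realizes all sufficiently small CS angles independently. A bounded number of repetitions realizes all CS angles, and hence all two-path unitaries. The rectangular decomposition gives the claim.

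(b) Draw an edge from the source path to the target path of each mode. By König's theorem, this $m$-regular bipartite multigraph splits into $m$ perfect matchings. Use local permutations to give the modes of matching $\mu$ the internal label $\mu$. Permuting the paths of that label alone is a product of two involutions, each of which is one layer of two-path unitaries. Local permutations then restore the required labels.

(c) This is the three-stage Clos network [13]. Label the modes $(g,x)$ with $g\le q$ and $x\le M$. By König's theorem, any permutation can be performed by changing only $x$, then only $g$, then only $x$. These stages are parallel unitaries on sets of $M/m$, $q$ and $M/m$ paths.

(d) The unitary $V$ is the identity outside some subspace $Y$ of dimension $km$. Divide the paths into sets of $k$, the last possibly smaller. The projection of $Y$ onto two sets has dimension at most $km$, so a unitary on these sets moves it into the first of them. A binary tree of such steps gives a unitary $T$ mapping $Y$ onto the first $k$ paths. Then $V=T^\dagger(V_0\oplus I)T$ with $V_0\in U(km)$. ∎

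## III. Results

**Theorem 1.** Fix any partial coupler $C$. There are universal architectures, with copies of $C$ as their only couplers, for which

$$K=\Big(\frac{m^2}{d}+o(1)\Big)n^2,\qquad D=\Big(\frac{2m^2}{d}+o(1)\Big)n\qquad(n\to\infty).$$

Conversely, consider any universal architecture whose couplers, identical or not, each gain at most $d$ parameters. It satisfies

$$K\ge \frac{m^2}{d}\,n(n-1),\qquad D\ge\frac{2m^2}{d}\,(n-1).$$

In particular, for polarization the optimal values over all two-path couplers are $K=(2/3+o(1))n^2$ and $D=(4/3+o(1))n$. Every partial coupler with $\theta_1\ne\theta_2$ attains both at once.

**Theorem 2.** Every $U\in U(mn)$ is realized by $n+2$ layers of local operations interleaved with fixed networks containing $n(n-1)$ balanced beam splitters in total. No choice of fixed interleaving unitaries is universal with fewer than $n+1$ such layers.

This section gives the constructions. Their costs and the lower bounds are derived in Sec. IV.

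### A. Partially polarizing architecture

We first build an efficient circuit for weak rotations between two blocks of modes (Lemmas 2–4). We then show that a mesh of these circuits realizes every unitary, up to corrections of small depth (Lemma 5).

The *tangent space* of a circuit at a given setting is the real space of matrices $G^\dagger\dot G$, where $G$ is the transfer matrix and the dot is a derivative along any variation of the setting.

#### 1. A ring with independent parameters

Arrange $s=4\tau$ paths on a ring. Apply $\tau$ layers $C_1,\dots,C_\tau$ of couplers, acting alternately on the two pairings of neighboring paths.

**Lemma 2.** When all local operations are the identity, the tangent space $W$ of this circuit has dimension at least $ds\tau/2$.

*Proof.* Put $G_t=C_t\cdots C_1$ and $G_0=I$. Let $\mathfrak h$ be the space of local generators, which has dimension $m^2s$. Then $W$ is the image of

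$$(X_0,\dots,X_\tau)\mapsto\sum_{t}G_t^\dagger X_tG_t,\qquad X_t\in\mathfrak h .$$

For an element of the kernel, define $Y_0=X_0$ and $Y_t=C_tY_{t-1}C_t^\dagger+X_t$. Then $Y_\tau=0$.

We claim that every $Y_t$ lies in $\mathfrak h$. Otherwise, take the first $t$ for which this fails. The only nonzero off-diagonal $m\times m$ blocks of $Y_t$ join paths coupled in layer $t$. Let $(a,a+1)$ be such a block.

We show by induction that $Y_{t+j}$ vanishes between paths at ring distance greater than $2j+1$, and that its block $(a-j,a+j+1)$ is nonzero. Each layer increases distances by at most two, and adding a local generator changes only diagonal blocks. Layer $t+j+1$ couples the pairs $(a-j-1,a-j)$ and $(a+j+1,a+j+2)$. Of the four blocks between these pairs, only $(a-j,a+j+1)$ is nonzero beforehand. No wrap-around occurs, since $2j+3\le s/2$. Therefore

$$(Y_{t+j+1})_{a-j-1,\,a+j+2}=-\sin\Theta\,(Y_{t+j})_{a-j,\,a+j+1}\sin\Theta\neq0 .$$

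This contradicts $Y_\tau=0$ and proves the claim.

It follows that $Y_{t-1}\in\mathfrak h\cap C_t^\dagger\mathfrak hC_t$, a space of dimension $zs/2$. The $Y_t$ determine the $X_t$, so the kernel has dimension at most $zs\tau/2$. Thus

$$\dim W\ge(\tau+1)m^2s-zs\tau/2\ge ds\tau/2 .\qquad\blacksquare$$

#### 2. Closing the circuit

Consider a circuit whose paths are divided into two halves, with mode spaces $\mathcal A$ and $\mathcal B$. Call it *closed* if it has a reference setting with transfer matrix $I$. Its *reach* is the complex span of the $\mathcal A\to\mathcal B$ blocks of its tangent vectors at that setting. When closed circuits are placed in series, their reaches add.

Undoing the ring with an idle inverse would waste half of the couplers. The next construction makes the return trip supply new parameters too.

**Lemma 3.** For every $\gamma>0$ there is a closed circuit with $h$ modes in each half, $D_1\ge1/\gamma$ layers, and a reach of complex dimension

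$$w\ge(1-\gamma)\,d\,hD_1/m .$$

*Proof.* Take $L=2\ell\geq4$ copies of the ring, with mode space $\mathbb C^{ms}\otimes\mathbb C^L$. The first $\ell$ copies form $\mathcal A$ and the others form $\mathcal B$, so $h=msL/2$.

Let $F$ be the $L$-point Fourier matrix. Let $F'=PF$, where $P$ reverses the order of the last $\ell$ copies. With $\Gamma=G_\tau$, use the circuit

$$(I\otimes F')(\Gamma^\dagger\otimes I)(I\otimes F'^\dagger F)(\Gamma\otimes I)(I\otimes F^\dagger)=I .$$

Here $\Gamma^\dagger$ is the ring built in reverse, using $C^\dagger=JCJ$. The three Fourier factors act in parallel on sets of $L$ paths. By Lemma 1(a), $D_1=2\tau+O(L)$.

Varying copy $j$ of the forward or backward ring gives the tangent vectors

$$X\otimes F|j\rangle\langle j|F^\dagger,\qquad X\otimes F'|j\rangle\langle j|F'^\dagger,\qquad X\in W .$$

The matrices $F|j\rangle\langle j|F^\dagger$ span all circulant matrices. Their lower-left $\ell\times\ell$ blocks therefore span all Toeplitz matrices. With $F'$ we obtain all Hankel matrices instead. Each space has dimension $2\ell-1$, and they intersect in the two-dimensional space of checkerboard matrices. Their sum has dimension $2L-4$.

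Since $W$ consists of anti-Hermitian matrices, its complex span has complex dimension $\dim W$. Lemma 2 gives $w\ge(L-2)ds\tau$, whereas $dhD_1/m=dsL(\tau+O(L))$. Choose $L$ large, and then $\tau$ much larger. ∎

#### 3. A circuit for weak rotations

**Lemma 4.** For every $\gamma>0$ there exist a multiple $b$ of $m$, a number $0<\epsilon<1$, and an architecture on $\mathcal A\oplus\mathcal B=\mathbb C^b\oplus\mathbb C^b$ with the following properties.

(i) Its depth is at most $(1+\gamma)\,2mb/d$.

(ii) Suppose a $b$-dimensional subspace $\mathcal Y$ satisfies $\|P_{\mathcal A}y\|\le\epsilon\|y\|$ for all $y\in\mathcal Y$, where $P_{\mathcal A}$ projects onto $\mathcal A$. Then some setting maps $\mathcal Y$ onto $\mathcal B$.

*Proof.* Start with the circuit of Lemma 3, taking $\gamma$ small. We deform its reach into a span of matrix units by the standard initial-term degeneration, and then tile a large matrix with copies of that pattern.

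*Degeneration.* Give the position $e=(y,x)$ of an $h\times h$ matrix, with $0\le x,y<h$, the label $\lambda(e)=hy+x$. Gaussian elimination gives a set $E$ of $w$ positions and a basis $\{R_e\}_{e\in E}$ of the reach. Each $R_e$ has entry 1 at $e$ and vanishes at all positions of smaller label. Hence

$$R_e(\omega)=\omega^{-\lambda(e)}\,\mathrm{diag}(\omega^{hy})\,R_e\,\mathrm{diag}(\omega^{x})$$

is a polynomial in $\omega$, and $R_e(0)$ is the matrix unit at $e$. For $|\omega|=1$, these matrices span the reach of the same circuit conjugated by local phases.

*Rounds.* Put $b=hp$, with $p$ large, and label the modes in each large half by $\mathbb Z_h\times\mathbb Z_p$. Given $\alpha,\beta\in\mathbb Z_p^h$ and $u,v\in\mathbb Z_h$, a *round* consists of $p$ parallel copies of the small circuit. Copy $\xi\in\mathbb Z_p$ acts on the modes

$$(x+u,\ \xi+\alpha_x)\ \text{of }\mathcal A,\qquad (y+v,\ \xi+\beta_y)\ \text{of }\mathcal B,\qquad x,y\in\mathbb Z_h .$$

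The copies use disjoint modes. By Lemma 1(b), a round is a closed circuit of depth $D_1+O(1)$.

Fix $\alpha,\beta$ and take all $h^2$ choices of $u,v$. The embedded matrices $R_e(0)$ then include every matrix unit for which the $\mathbb Z_p$ label of the row minus that of the column lies in

$$S(\alpha,\beta)=\{\beta_y-\alpha_x:(y,x)\in E\}.$$

*Covering.* We cover $\mathbb Z_p$ by at most $(1+\gamma)p/w$ such sets, using the counting argument of Kővári, Sós and Turán [14]. Suppose the uncovered set $Z$ has density at least $\kappa=\gamma/w$. Choose $\alpha,\beta$ uniformly at random. By Jensen's inequality, all $h^2$ differences $\beta_y-\alpha_x$ lie in $Z$ with probability

$$\mathbb E_\alpha\Big[\big(\Pr\nolimits_{\beta_0}\{\beta_0-\alpha_x\in Z\ \text{for all }x\}\big)^h\Big]\ge\big(|Z|/p\big)^{h^2}\ge\kappa^{h^2}.$$

Two of the differences coincide with probability at most $h^4/p$. For $p>h^4\kappa^{-h^2}$, some choice therefore covers $w$ new elements. After at most $p/w$ such choices, fewer than $\kappa p$ elements remain. These can be covered one at a time.

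*Assembly.* Place all the resulting rounds in series. The embedded matrices $R_e(\omega)$ span all $b\times b$ matrices at $\omega=0$. Some maximal minor of their coordinate matrix is thus a nonzero polynomial in $\omega$, and is nonzero at a point of the unit circle. With these phases, the reach is the whole space.

Follow this circuit by a second copy conjugated by $I_{\mathcal A}\oplus iI_{\mathcal B}$. The $\mathcal A\to\mathcal B$ blocks of the tangent vectors now fill all complex $b\times b$ matrices as a *real* vector space. So the map from settings to the subspace $G^\dagger\mathcal B$ has a surjective derivative at the reference setting. By the implicit function theorem, its image contains a neighborhood of $\mathcal B$. This proves (ii).

The depth is at most

$$2(1+\gamma)\frac pw\,h^2\,(D_1+O(1))\le(1+O(\gamma))\frac{2mb}{d}.$$

Starting with a smaller $\gamma$ gives (i). ∎

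#### 4. The mesh

Suppose $N=qM$, with $q\ge2$ and $M=rb$. Divide the modes into $q$ *groups* of $M$ modes. Divide group $g$ into $r$ *wires* $(g,1),\dots,(g,r)$ of $b$ modes.

A *crossing* applies the circuit of Lemma 4 to two neighboring wires and then exchanges their positions by rerouting. Two neighboring groups are exchanged by $r^2$ crossings, with the order inside each group preserved. Our *mesh* reverses the order of the groups in $q$ stages, following the rectangular pattern of Ref. [2]. Each pair of groups is exchanged once.

Successive stages can overlap in time. Suppose that in stage $t\in\{0,\dots,q-1\}$ the left group $g$ passes the right group $g'$. We place the crossing of $(g,i)$ and $(g',j)$ in layer

$$(t+1)r-i+j .$$

A wire moving in one direction then uses consecutive layers. A group changes direction only after an idle stage, and stage $t$ ends before stage $t+2$ begins. The schedule therefore preserves the order of crossings on every wire, and the mesh has fewer than $(q+1)r$ layers of crossings.

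To program the mesh, take a basis $\{f_{g,x}\}$ of $\mathbb C^N$, with $g\le q$ and $x\le M$. Assign to wire $(g,i)$ the space

$$\mathcal L_{g,i}=\mathrm{span}\{f_{g,x}:(i-1)b<x\le ib\}.$$

Call a unitary *adapted* to an ordering of the wires if, for every $j$, it maps the sum of the first $j$ wire spaces onto the first $jb$ modes.

At the crossing of $(g,i)$ and $(g',j)$, the wires preceding both are some whole groups, the wires $(g,i')$ with $i'<i$, and the wires $(g',j')$ with $j'<j$. Let $Q$ project onto the orthogonal complement of the sum of their spaces. Call the basis *good* if, at every crossing,

$$|\langle Qu,Qv\rangle|\le\epsilon\|Qu\|\,\|Qv\|\qquad\text{for all }u\in\mathcal L_{g,i},\ v\in\mathcal L_{g',j}. \tag{5}$$

Suppose the basis is good and $G$ is adapted just before a crossing. Then $G$ maps $Q\mathcal L_{g,i}$ onto the first of the two blocks of modes. By Eq. (5), it maps $Q\mathcal L_{g',j}$ onto a subspace $\mathcal Y$ of these two blocks that satisfies Lemma 4(ii). The crossing can thus move $\mathcal Y$ onto the first block, which makes the resulting unitary adapted to the new ordering.

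By induction, **if the basis is good and $G$ is adapted to the initial ordering, some mesh setting $\mathcal M$ makes $\mathcal MG$ adapted to the final ordering.**

#### 5. Reaching every unitary

For Haar-random targets, most elements of a large mesh are close to the cross state [15,16]. The next lemma enforces such a property for every target.

**Lemma 5.** Fix $b,\epsilon$ as in Lemma 4, an integer $q\geq2$, and $0<\delta<1/4$. For all sufficiently large multiples $M$ of $b$, every $U\in U(qM)$ factors exactly as

$$U=\Pi\,\Lambda_2\,\mathcal M\,\Lambda_1\,V . \tag{6}$$

Here $\Pi$ is a permutation, $\Lambda_1$ and $\Lambda_2$ are unitaries preserving each group, $\mathcal M$ is a setting of the mesh, and $V$ is a unitary with $\mathrm{rank}(V-I)\le\delta N$.

*Proof.* Put $k=\lfloor\delta M/(8q)\rfloor$.

*Step 1: pivoting.* Let $\Delta_g$ be the minor of $U$ formed by the first $g$ groups of columns and the last $g$ groups of rows. We have $|\Delta_q|=1$.

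Expand $\Delta_g$ along its last $M$ columns. There are $\binom{gM}{M}$ terms, and every minor of a unitary has modulus at most one. We can therefore permute the rows of the last $g$ groups so that

$$|\Delta_{g-1}|\ge|\Delta_g|\Big/\binom{gM}{M}.$$

Do this for $g=q,\dots,2$. The product of the binomial coefficients is at most $q^N$. After absorbing a row permutation into $\Pi$, we may thus assume

$$|\Delta_g|\ge q^{-N}\qquad\text{for all }g. \tag{7}$$

*Step 2: a splitting of the space.* Let $\mathcal E_g$ be the span of the first $g$ groups of modes, and put $\mathcal F_g=U^\dagger\mathcal E_g$. The orthogonal projection $\mathcal E_g\to\mathcal F_{q-g}^\perp$ has determinant of modulus $|\Delta_g|$. In particular, $\mathcal E_g\cap\mathcal F_{q-g}=0$. By counting dimensions, the spaces $\mathcal L_g=\mathcal E_g\cap\mathcal F_{q-g+1}$ have dimension $M$, and

$$\mathcal E_g=\mathcal L_1+\dots+\mathcal L_g,\qquad \mathcal F_g=\mathcal L_q+\dots+\mathcal L_{q-g+1}.$$

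Let $T(u_1,\dots,u_q)=\sum_g u_g$, defined on the formal orthogonal sum of the $\mathcal L_g$. Then $\|T\|\le\sqrt q$.

Gram–Schmidt orthogonalization in the order $\mathcal L_q,\dots,\mathcal L_1$ shows that $|\det T|$ is the product of the volume factors of the projections $\mathcal L_g\to\mathcal F_{q-g}^\perp$. Each of these is a restriction of the contraction $\mathcal E_g\to\mathcal F_{q-g}^\perp$, so its volume factor is at least $|\Delta_g|$. By Eq. (7), $|\det T|\ge q^{-qN}$.

If $k'$ singular values of $T$ are smaller than $\sigma<1$, then $\sigma^{k'}q^{N/2}\ge q^{-qN}$. We can therefore choose $\sigma>0$, depending only on $q$ and $\delta$, so that $k'\le k$.

Let $\mathcal L_g^0\subset\mathcal L_g$ consist of the vectors orthogonal, in the formal sum, to the corresponding $k'$ right singular vectors. Then $\dim\mathcal L_g^0\ge M-k$, and

$$\Big\|\sum_g u_g\Big\|^2\ge\sigma^2\sum_g\|u_g\|^2\qquad\text{for }u_g\in\mathcal L_g^0 .$$

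*Step 3: a good basis.* Independently in each $\mathcal L_g^0$, choose a uniformly random orthonormal system $f_{g,1},\dots,f_{g,M-2k}$. Let the remaining $2kq$ vectors $f_{g,x}$ be an orthonormal basis of the orthogonal complement of all the random vectors. For any coefficient vector $c$,

$$\Big\|\sum_{g,x} c_{g,x}f_{g,x}\Big\|\ge\sigma\|c\|. \tag{8}$$

Consider a crossing, with basis vectors $f_{g,x}$ and $f_{g',y}$ in its two wires. If either is one of the added vectors, then $\langle f_{g,x},Qf_{g',y}\rangle=0$.

Otherwise, condition on the random vectors of the other groups and on the $f_{g,x'}$ with $x'<x$. This fixes $Qf_{g',y}$, because the added vectors do not affect it. This vector has norm at most one. Meanwhile, $f_{g,x}$ is uniform on the unit sphere of a complex space of dimension at least $k+1$.

A coordinate of a uniform unit vector in $\mathbb C^j$ exceeds $\rho$ in modulus with probability $(1-\rho^2)^{j-1}$. Taking $\rho=\epsilon\sigma^2/b$, we obtain

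$$\Pr\{|\langle f_{g,x},Qf_{g',y}\rangle|>\rho\}\le e^{-k\rho^2}.$$

There are at most $N^2$ such events. Since $\rho$ is fixed and $k$ grows linearly with $M$, some choice avoids them all once $M$ is large, uniformly in $U$.

For this choice, let $u\in\mathcal L_{g,i}$ and $v\in\mathcal L_{g',j}$ have coefficient vectors $c$ and $c'$. Then $|\langle Qu,Qv\rangle|\le b\rho\|c\|\|c'\|$. The vector $Qu$ differs from $u$ by a combination of other basis vectors, so Eq. (8) gives $\|Qu\|\ge\sigma\|c\|$. Likewise $\|Qv\|\ge\sigma\|c'\|$. Thus Eq. (5) holds.

*Step 4: a low-rank correction.* Let $\mathcal E'_g$ and $\mathcal F'_g$ be the spans of the basis vectors in the first $g$ and the last $g$ groups, respectively. The random vectors lie in the original spaces $\mathcal L_g$, so

$$\dim(\mathcal E_g\cap\mathcal E'_g)\ge gM-2kq .$$

The orthogonal differences $\mathcal E_g\ominus\mathcal E_{g-1}$ and $\mathcal E'_g\ominus\mathcal E'_{g-1}$ both contain every vector of $\mathcal E_g\cap\mathcal E'_g$ orthogonal to $\mathcal E_{g-1}+\mathcal E'_{g-1}$. These vectors form a space of dimension at least $M-4kq$.

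Map each $\mathcal E'_g\ominus\mathcal E'_{g-1}$ unitarily onto $\mathcal E_g\ominus\mathcal E_{g-1}$, fixing that common subspace. This defines a unitary $V_1$ with $V_1\mathcal E'_g=\mathcal E_g$ for all $g$ and $\mathrm{rank}(V_1-I)\le4kq^2$. The same argument gives $V_2$ with $V_2\mathcal F_g=\mathcal F'_g$ and the same rank bound.

Choose a group-preserving $\Lambda_1$ so that $\Lambda_1V_1$ is adapted to the initial ordering of the wires. Since the basis is good, some mesh setting satisfies $\mathcal M\Lambda_1V_1\mathcal F'_g=\mathcal E_g$ for all $g$. The unitary $\mathcal M\Lambda_1V_1V_2U^\dagger$ then preserves every $\mathcal E_g$, and hence every group. Call it $\Lambda_2^\dagger$.

Equation (6) follows with $V=V_1V_2$, for which $\mathrm{rank}(V-I)\le8kq^2\le\delta N$. ∎

### B. Compact wave-plate architecture

Start from the rectangular decomposition into $n$ layers of two-path unitaries. By Eqs. (2) and (3), each of these unitaries is a *cell*

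$$H(B_1\oplus B_2)H^\dagger,\qquad B_1,B_2\in U(m),$$

with local operations before and after it. An operation $P\oplus P$ on both inputs, or on both outputs, commutes with $H$. It can therefore be absorbed into $B_1$ and $B_2$.

Consider the local operations $P_1,\dots,P_n$ between two consecutive layers of cells. Each neighboring pair $(a-1,a)$ belongs to a cell in exactly one of these layers. For $a=n,n-1,\dots,2$, use

$$P_{a-1}\oplus P_a=(P_{a-1}P_a^\dagger\oplus I)(P_a\oplus P_a)$$

if that cell is in the earlier layer, and

$$P_{a-1}\oplus P_a=(P_a\oplus P_a)(P_a^\dagger P_{a-1}\oplus I)$$

if it is in the later layer. Absorb $P_a\oplus P_a$ into the cell and update $P_{a-1}$. This removes $P_a$ without affecting the paths already treated.

At the end, only an operation on path 1 remains. Path 1 is idle in one of the two layers, so this operation can be placed alongside the interiors of the cells of that layer.

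Repeat the sweep between all consecutive layers. The programmable elements then occupy one input layer, $n$ interior layers and one output layer. The $n(n-1)/2$ cells contain $n(n-1)$ balanced beam splitters. This proves the first part of Theorem 2. The sweep is that of Bell and Walmsley [3], with phases replaced by ordered matrix products.

## IV. Scaling properties

### A. Partially polarizing architecture

*Upper bounds.* Fix $\gamma$, $q$ and $\delta$, and take $b$ from Lemma 4. For general $n$, let $N'$ be the largest multiple of $qb$ not exceeding $N$.

Choose a unitary $V'$ that maps $U^\dagger e_j$ to $e_j$ for the last $N-N'$ standard basis vectors $e_j$, and is the identity on the orthogonal complement of all these vectors. Then $U=(U'\oplus I)V'$ with $\mathrm{rank}(V'-I)\le2qb$. Apply Lemma 5 to $U'$ and merge $V'$ into $V$. For large $n$, the merged correction has rank at most $2\delta N$.

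Each factor in Eq. (6) is implemented by hardware that does not depend on $U$:

- The mesh has depth at most $(q+1)r\,(1+\gamma)2mb/d\le(1+1/q)(1+\gamma)\,2m^2n/d$.
- The factors $\Pi$, $\Lambda_1$ and $\Lambda_2$ have depth $O(n/q+q)$, by Lemma 1(a,c).
- The low-rank correction has depth $O(n\delta\log(1/\delta))$, by Lemma 1(d).

Consequently,

$$\limsup_{n\to\infty}\frac Dn\le\Big(1+\frac1q\Big)(1+\gamma)\frac{2m^2}{d}+O\Big(\frac1q+\delta\log\frac1\delta\Big).$$

Letting $1/q$, $\gamma$ and $\delta$ tend to zero sufficiently slowly with $n$ gives the depth in Theorem 1. Equation (1) gives the count for the same architecture.

*Lower bounds.* We use the counting method familiar from qubit circuits [17]. At any setting, the tangent space is spanned by the local generators transported to the input. The input layer contributes at most $m^2n$ dimensions.

Now take the couplers in time order. The $2m^2$-dimensional space of generators just after a coupler shares a $z$-dimensional subspace with the generators just before it. Each coupler therefore adds at most $d$ dimensions.

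If $m^2n+dK<m^2n^2$, the derivative of the transfer matrix is nowhere surjective. By Sard's theorem, the realizable unitaries then have measure zero. Universality thus requires $K\ge m^2n(n-1)/d$, and Eq. (1) gives $D\ge2m^2(n-1)/d$. This completes the proof of Theorem 1.

### B. Compact wave-plate architecture

A layer of local operations has $nm^2$ parameters, and the global phases of different layers have the same effect. Thus $n$ layers, with arbitrary fixed unitaries between them, have at most

$$n(nm^2-1)+1<n^2m^2$$

effective parameters. By Sard's theorem they are not universal. This completes the proof of Theorem 2.

Table I compares the designs for polarization. Every MZI is counted as two couplers.

**Table I.** Resources for an arbitrary $2n\times2n$ unitary.

| Design | Couplers | Optical depth | Programmable layers |
|---|---|---|---|
| Hybrid design of [4] | $2n(n-1)$ | $4n$ | $5n$ |
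| Full polarization design of [4] | $2n(2n-1)$ | at least $2n$ | $2n$ |
| Rectangular CS design [6,7] | $n(n-1)$ | $2n$ | $2n+1$ |
| Sec. III A | $(2/3+o(1))n^2$ | $(4/3+o(1))n$ | $(4/3+o(1))n$ |
| Sec. III B | $n(n-1)$ | $2n$ | $n+2$ |
| Lower bounds | $2n(n-1)/3$ | $4(n-1)/3$ | $n+1$ |

Let $\eta_{\rm c}$ and $\eta_{\rm u}$ be the transmissions of a coupler and a local operation, and neglect loss in the routing. Every route then has transmission at least $(\eta_{\rm c}\eta_{\rm u})^{(4/3+o(1))n}$ in the first architecture, and at least $\eta_{\rm c}^{2n}\eta_{\rm u}^{n+2}$ in the second.

## V. Discussion and conclusion

Theorem 1 clarifies in what sense the CS designs [6,7] are optimal. Polarization-independent and fully polarizing beam splitters have $d\le4$, so no arrangement of them uses fewer than $n(n-1)$. Any partial coupler with unequal splitting ratios lowers the asymptotic constant from 1 to $2/3$. With $m$ internal modes the optimal constant is $m/(2m-1)$, which approaches one half.

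A related effect is known for two qubits, where the less symmetric B gate needs two uses in place of three CNOT gates [18]. It is also known that any nontrivial scalar beam splitter densely generates all special orthogonal or special unitary transformations on three or more modes [19]. Our result concerns exact synthesis with programmable local operations, and it determines the leading cost.

The first architecture is an asymptotic result, and it is not a practical layout for present devices. Its proof uses very large blocks and nonplanar routing, and obtains the settings from the implicit function theorem. We give no rate for the $o(1)$ terms and do not identify the smallest $n$ at which $n(n-1)$ can be beaten. The second architecture is planar and explicit at every size. We have not decided whether $n+1$ programmable layers can suffice for general $n$.

In conclusion, exact universality on $n$ paths and two polarizations requires asymptotically $2n^2/3$ two-path couplers and optical depth $4n/3$, and one fixed type of partially polarizing beam splitter attains both. With balanced beam splitters, $n+2$ programmable layers suffice, which is within one layer of the minimum.
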